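\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\stress}{stress}
\DeclareMathOperator{\Fix}{Fix}

\title{Universality of three-dimensional crystallographic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that generic forced symmetric rigidity of bar-joint frameworks in $3$-space is universal, for each of the $230$ space groups and for fixed, flexible and partially flexible lattices. Any matrix of rational affine forms can be converted in polynomial time into a gain graph whose spaces of generic flexes and self-stresses have the dimensions of the kernel and cokernel of the matrix. Generic rigidity of crystals is therefore polynomial-time equivalent to symbolic determinant identity testing, and any good characterisation of it would imply circuit lower bounds. Unconditionally, every rationally representable matroid is a minor of a crystallographic rigidity matroid, and rigidity is not determined by the quotient graph and the ranks of the gain groups of its subgraphs. The hardness result extends to global rigidity and to centrosymmetric layer groups.
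\end{abstract}
\maketitle

\section{Introduction}

A \emph{(bar-joint) framework} in $\R^d$ consists of a graph and a map $p$ that places its vertices in $\R^d$. The edges are stiff bars, and the vertices are joints about which the bars turn freely. The framework is \emph{rigid} if all continuous motions that keep the bar lengths come from isometries. For generic $p$, rigidity is decided by the rank of a matrix and depends on the graph alone \cite{AR}. In the plane it is described by the edge counts of H.~Pollaczek-Geiringer and G.~Laman \cite{PG,Laman}. In $3$-space the analogous counts are not sufficient, but a more elaborate combinatorial description has long been expected, and its counterpart for the cofactor matroid is a theorem \cite{CJT}.

A crystal is modelled by an infinite framework that is invariant under a crystallographic group $\Gamma$. Its bars are recorded by a finite graph with edge labels in $\Gamma$, called a gain graph, and one considers the motions that retain the symmetry, with the lattice either fixed or free to deform. In the plane there are many Laman-type theorems. For groups of translations they are due to E.~Ross \cite{RossInd} (fixed lattice) and to J.~Malestein and L.~Theran \cite{MT1} (flexible lattice). The other orientation-preserving groups were treated in \cite{MT2} and by D.~Bernstein \cite{Bernstein}. J.~Esson, E.~Kastis and B.~Schulze \cite{EKS} dealt with the groups $pm$, $cm$ and $pg$ on a fixed lattice.

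The materials that motivate the subject are three-dimensional, and there much less is known. Necessary counts appear in \cite{RossTorus,RSW}. C.~Borcea and I.~Streinu \cite{BS11} determined which quotient graphs are minimally rigid for \emph{some} choice of translation gains. For prescribed gains there are characterisations for body-bar frameworks on a fixed lattice, due to Ross \cite{RossBB} and, for all crystallographic groups, to S.~Tanigawa \cite{TanGain}. The bar-joint problem in dimension $d\geq3$ is listed as open in \cite[Section 6.3]{EKS}, where the obstacle named is the lack of a theorem for finite frameworks.

We show that there is a second obstacle, which is independent of the finite problem. For every space group, the rigidity matrices of generic crystals simulate \emph{all} matrices of rational affine forms (Theorem~\ref{Universal}). Deciding generic rigidity is thus equivalent to symbolic determinant identity testing, also called Edmonds' problem \cite{Edmonds} (Theorem~\ref{Equivalence}). O.~Raz and A.~Wigderson \cite{RW} treated plane rigidity as a tractable special case of identity testing. In their terminology, three-dimensional crystals form a \emph{complete} case. By a theorem of V.~Kabanets and R.~Impagliazzo \cite{KI}, efficiently checkable certificates of flexibility for even one space group would yield circuit lower bounds. Since identity testing is widely expected to be in $\mathsf{P}$, this does not say that such certificates fail to exist. It says that finding them would solve a central problem of complexity theory. For criteria of the kind proved in \cite{MT1,RossBB,RossInd} we obtain an unconditional impossibility theorem (Theorem~\ref{NoCounts}).

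Computing with linkages goes back to A.~Kempe \cite{Kempe}; see M.~Kapovich and J.~Millson \cite{KM}. Those constructions rely on parallelograms and collinear joints, which a generic framework does not supply on demand. Periodicity, however, supplies parallel hinges at every configuration. We use them, as in the linkage of P.~Sarrus \cite{Sarrus}, to add and copy velocities. A hinge with a generic axis then multiplies arbitrarily many independent velocities by one and the same indeterminate.

Section~\ref{SecFrameworks} fixes the model. Section~\ref{SecResults} states the results and proves the easy direction of the equivalence. Section~\ref{SecExtensions} introduces the graph extensions that we need, and Section~\ref{SecReductions} assembles them into the proofs. Some remaining questions are collected in Section~\ref{SecFurther}.

\section{Crystallographic frameworks}\label{SecFrameworks}

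Let $\Gamma$ be a \emph{space group}, that is, a discrete cocompact group of isometries of $\R^3$. Its translations, which we identify with vectors, form a lattice $\Lambda$ with basis $t_1,t_2,t_3$. The linear part of $\gamma\in\Gamma$ is written $\gamma_l$, and these linear parts form the finite point group $P$. Let $\Fix(P)$ be the space of vectors fixed by $P$, and let $f=\dim\Fix(P)$.

A \emph{$\Gamma$-gain graph} $G=(V,E)$ is a finite multigraph whose edges have the form $(v,w;\gamma)$, with $v,w\in V$ and \emph{gain} $\gamma\in\Gamma$. We identify $(v,w;\gamma)$ with $(w,v;\gamma^{-1})$. No edge is repeated, and no loop has gain $\id$. The \emph{net gain} of a walk is the product of its gains, and a subgraph is \emph{balanced} if all its closed walks have net gain $\id$. The \emph{derived graph} has vertex set $V\times\Gamma$, with $(v,\beta)$ joined to $(w,\beta\gamma)$ for each $(v,w;\gamma)\in E$ and $\beta\in\Gamma$. A \emph{configuration} $p:V\to\R^3$ gives the \emph{derived framework}, in which $(v,\beta)$ is placed at $\beta p(v)$.

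The permitted deformations of the lattice are specified by a \emph{lattice model}. This is a linear space $\cS$ of symmetric $3\times3$ matrices commuting with $P$, spanned by matrices $S$ for which all the numbers $\ip{t_i}{St_j}$ are rational. The \emph{fixed lattice} is $\cS=0$. The \emph{fully flexible lattice} is the space of all symmetric matrices commuting with $P$. Indeed, by Bieberbach's theorem a space group can only be deformed by affine conjugation, and removing the rotational part leaves such a matrix. Intermediate spaces give partially flexible lattices. See \cite{BS14,Power,RSW} for these models.

A \emph{motion} of $(G,p)$ is a pair $(u,S)$, with $u:V\to\R^3$ and $S\in\cS$, such that
\begin{equation}\label{EqEdge}
\ip{d_e}{u(v)-\gamma_l u(w)+Sd_e}=0,\qquad d_e=p(v)-\gamma p(w),
\end{equation}
for every $e=(v,w;\gamma)\in E$. Equivalently, giving each joint $\beta p(v)$ the velocity $\beta_lu(v)+S\beta p(v)$ preserves all bar lengths to first order. The coefficient matrix of \eqref{EqEdge} is the \emph{orbit rigidity matrix} $O(G,p)$. For $\cS=0$ it is the matrix used in \cite{EKS,SW}. A motion is \emph{trivial} if its velocities come from an infinitesimal isometry. Comparing the velocities of joints in one orbit shows that this happens exactly when $S=0$ and $u$ is constant with value in $\Fix(P)$.

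Let $\F$ be the finitely generated field obtained by adjoining to $\Q$ the coefficients of the affine maps in $\Gamma$. We call $p$ \emph{generic} if its coordinates are algebraically independent over $\F$. Generic configurations maximise the rank of every submatrix of $O(G,p)$, and from now on $p$ is always generic. Put
\[
\flex(G)=\dim\ker O(G,p)-f,\qquad \stress(G)=|E|-\rank O(G,p),
\]
so that
\begin{equation}\label{EqMaxwell}
\flex(G)-\stress(G)=3|V|+\dim\cS-f-|E|.
\end{equation}
The gain graph is \emph{rigid} if $\flex(G)=0$ and \emph{flexible} otherwise. It is \emph{independent} if $\stress(G)=0$, and \emph{minimally rigid} if it is rigid and independent. Its \emph{rigidity matroid} is the row matroid of $O(G,p)$.

In algorithmic statements $\Gamma$ and $\cS$ are fixed, as is a set $R\ni\id$ of coset representatives of $\Lambda$ in $\Gamma$. A gain is encoded by an element of $R$ and three integers.

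\section{The universality of crystallographic rigidity}\label{SecResults}

A \emph{symbolic matrix} is a matrix
\[
A=A_0+x_1A_1+\dots+x_nA_n,
\]
where the $A_k$ are rational matrices, written in binary, and the $x_k$ are indeterminates. Its rank is taken over $\Q(x_1,\dots,x_n)$. Its \emph{coefficient rank} is $\max_{k\geq1}\rank A_k$, or $0$ if $n=0$. \emph{Symbolic determinant identity testing} (SDIT) asks whether a square symbolic matrix has non-zero determinant. It contains identity testing for arithmetic formulas \cite{Valiant}.

Our main theorem is the following.

\begin{theorem}\label{Universal}
Fix a space group $\Gamma$, a lattice model $\cS$ and a finite generating set $X=X^{-1}$ of $\Gamma$. There is a polynomial-time algorithm which, given an $r\times s$ symbolic matrix $A$, constructs a $\Gamma$-gain graph $G_A$ with
\begin{equation}\label{EqUniversal}
\flex(G_A)=s-\rank A,\qquad \stress(G_A)=r-\rank A.
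\end{equation}
Moreover:
\begin{enumerate}
\item $G_A$ has no loops or parallel edges, and all its gains lie in $X\cup\{\id\}$;
\item the derived graph of $G_A$ is connected;
\item if $A$ has coefficient rank $\rho$, then $G_A$ has maximum degree $O(\rho+1)$.
\end{enumerate}
\end{theorem}

For $\Gamma=\Z^3$, for example, every bar may be taken to stay within a unit cell or to join two cells that share a face.

\begin{theorem}\label{Equivalence}
Fix a space group and a lattice model. The problems of deciding whether a gain graph is rigid, is independent, or is minimally rigid are each equivalent to SDIT under polynomial-time many-one reductions. This remains true for gain graphs that have properties (1) and (2) above and exactly $3|V|+\dim\cS-f$ edges.
\end{theorem}

Rigidity can always be certified by a configuration at which the rank is large enough. What a Laman-type theorem adds is a certificate of flexibility.

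\begin{corollary}\label{LowerBounds}
Suppose that, for some space group and lattice model, the class of flexible gain graphs is in $\mathsf{NP}$. Then $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$, or the permanent has no arithmetic formulas of polynomial size over $\Z$.
\end{corollary}

\begin{proof}
Kabanets and Impagliazzo \cite{KI} prove that the conclusion holds if the identical vanishing of symbolic determinants can be recognised in non-deterministic subexponential time. Apply Theorem~\ref{Equivalence}.
\end{proof}

The next two results make no reference to computation.

\begin{theorem}\label{Minors}
Fix a space group $\Gamma$ and a lattice model. A matroid is a minor of the rigidity matroid of some $\Gamma$-gain graph if and only if it is representable over $\Q$.
\end{theorem}

For $\Gamma=\Lambda$, the \emph{rank profile} of a gain graph assigns to each set of edges the rank of the subgroup of $\Lambda$ generated by the net gains of its cycles. The characterisations in \cite{MT1,RossBB,RossInd} use the gains only through this function. No such characterisation exists for bar-joint frameworks in $3$-space, however complicated its dependence on the graph.

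\begin{theorem}\label{NoCounts}
Let $\Gamma=\Lambda$, fix a lattice model, and let $q$ be a positive integer. There is a multigraph with two gain assignments, one minimally rigid and one flexible, which have the same rank profile, differ on only two edges, and are congruent modulo $q\Lambda$.
\end{theorem}

On a fixed lattice, $(G,p)$ is \emph{globally rigid} if every configuration with the same bar lengths has a derived framework congruent to that of $p$. For periodic frameworks in the plane, this property was characterised by V.~Kaszanitzky, Schulze and Tanigawa \cite{KST}.

\begin{theorem}\label{Global}
Fix a space group $\Gamma$ and let $\cS=0$. From a square symbolic matrix $A$ one can construct in polynomial time a $\Gamma$-gain graph whose generic frameworks are all globally rigid if $\det A\neq0$, and are all not globally rigid if $\det A=0$.
\end{theorem}

We end this section with the routine half of Theorem~\ref{Equivalence}.

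\begin{lemma}\label{Upper}
Each of the three problems in Theorem~\ref{Equivalence} reduces to SDIT in polynomial time. A gain graph of maximum degree $\Delta\geq1$ gives a matrix of coefficient rank at most $4\Delta$.
\end{lemma}

\begin{proof}
Equation \eqref{EqEdge} does not depend on the choice of origin. Move the origin to the barycentre of the points $\gamma(0)$, $\gamma\in R$. Every element of $\Gamma$ displaces this point by a vector in $|P|^{-1}\Lambda$, so $\Gamma$ now acts by rational affine maps in the basis $t_1,t_2,t_3$. Take the coordinates of the points $p(v)$ in this basis as indeterminates. As unknowns, take the numbers $\ip{t_i}{u(v)}$ and the coordinates of $S$ in a basis of $\cS$ with the stated rationality property. The coordinates of $d_e$ and $\gamma_l^{-1}d_e$ are rational affine forms, and \eqref{EqEdge} reads
\[
\ip{d_e}{u(v)}-\ip{\gamma_l^{-1}d_e}{u(w)}+\ip{d_e}{Sd_e}=0.
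\]
Thus $O(G,p)$ becomes a matrix of rational polynomials of degree at most two.

For each edge introduce three new unknowns, set them equal to $\ip{t_i}{Sd_e}$ by three new equations, and use them in the last term above. This gives a symbolic matrix $B$ with $\rank B=3|E|+\rank O(G,p)$, in which each indeterminate occurs in at most $4\Delta$ rows. Each of the three problems asks whether $\rank B\geq k$ for an explicit $k$. Let $B$ be $a\times b$. If $k>\min(a,b)$, output the matrix $(0)$. Otherwise output
\[
\begin{pmatrix}B&Y\\ Z&0\end{pmatrix},
\]
where $Y$ is $a\times(a-k)$, $Z$ is $(b-k)\times b$, and both consist of new indeterminates. This matrix has order $a+b-k$ and rank at most $\rank B+(a-k)+(b-k)$, so it is singular if $\rank B<k$. If $B$ has a non-zero minor of order $k$, specialise $Y$ and $Z$ to unit vectors on the remaining rows and columns. The determinant then equals that minor up to sign.
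\end{proof}

\section{Crystallographic symmetry: extensions}\label{SecExtensions}

All our graphs are grown from a single vertex $o$. Its loops remove the effect of the point group and of the lattice model.

\begin{lemma}\label{Base}
There is a minimally rigid $\Gamma$-gain graph with the single vertex $o$.
\end{lemma}

\begin{proof}
A loop with gain $t\in\Lambda$ gives the equation $\ip{t}{St}=0$. The six equations with $t=t_i$ and $t=t_i+t_j$ ($i<j$) force a symmetric matrix to vanish, so some $\dim\cS$ of them force $S=0$ within $\cS$.

When $S=0$, a loop with gain $\gamma$ gives $\ip{p(o)-\gamma p(o)}{(I-\gamma_l)u(o)}=0$. Subtracting the equation for the gain $t_i\gamma$ leaves $\ip{t_i}{(I-\gamma_l)u(o)}=0$. Hence the loops with gains $\gamma,t_1\gamma,t_2\gamma,t_3\gamma$, for $\gamma\in R\setminus\{\id\}$, together say exactly that $u(o)\in\Fix(P)$. Some $3-f$ of them already do so. The $\dim\cS+3-f$ chosen loops form the required graph.
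\end{proof}

We fix one such graph and call it the \emph{base}. In any gain graph containing the base, every motion has $S=0$, and an edge $(v,w;t)$ with $t\in\Lambda$ gives the equation
\begin{equation}\label{EqTranslation}
\ip{p(v)-p(w)-t}{u(v)-u(w)}=0.
\end{equation}
We measure velocities relative to $o$. The \emph{signals} of a vertex $v$ are
\[
v^i=\ip{t_i}{u(v)-u(o)},\qquad i=1,2,3.
\]
They are coordinates for $u(v)-u(o)$, and the signals of $o$ are zero.

\begin{definition}
A \emph{system} is a gain graph containing the vertex $o$, together with a finite list of homogeneous rational linear equations in the signals. Its \emph{motions} are the motions of the gain graph that satisfy these equations. Its \emph{index} is
\[
3|V|+\dim\cS-f-|E|-(\text{number of equations}).
\]
A modification of a system that keeps all old vertices is \emph{faithful} if it preserves the index and if, at generic configurations, restriction to the old vertices is a bijection from the new motions to the old ones.

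For distinct vertices $a,b$ and non-zero $t=c_1t_1+c_2t_2+c_3t_3\in\Lambda$, the \emph{guide} with ends $a,b$ and direction $t$ is the equation
\[
\ip{t}{u(a)-u(b)}=\sum_i c_i(a^i-b^i)=0.
\]
\end{definition}

We will write down a system that visibly encodes $A$ and then remove its equations by faithful modifications. The first observation is that a single vertex of degree four enforces a guide exactly, wherever the joints happen to lie.

\begin{lemma}\label{Slider}
In a system containing the base, replace a guide with ends $a,b$ and direction $t$ by a new vertex $z$ and the edges
\[
(z,a;\id),\quad(z,b;\id),\quad(z,a;t),\quad(z,b;t).
\]
This modification is faithful. The first three edges alone determine $u(z)$ uniquely and impose no condition on the other vertices.
\end{lemma}

\begin{proof}
The index changes by $3-4+1=0$. By \eqref{EqTranslation}, the first three edges are equivalent to
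\[
\ip{p(z)-p(a)}{u(z)-u(a)}=\ip{p(z)-p(b)}{u(z)-u(b)}=\ip{t}{u(z)-u(a)}=0.
\]
The vectors $p(z)-p(a)$, $p(z)-p(b)$ and $t$ are linearly independent by genericity, so there is exactly one solution $u(z)$ for any $u(a)$ and $u(b)$. Given these equations, the fourth edge is equivalent to $\ip{t}{u(z)-u(b)}=0$, and hence to the guide.
\end{proof}

We call $z$ a \emph{slider}. Next we show that guides in the six directions
\[
T=\{t_1,\ t_2,\ t_3,\ t_1-t_2,\ t_2-t_3,\ t_1-t_2-t_3\}
\]
are enough to express all rational linear equations.

\begin{lemma}\label{Linear}
Any equation of a system can be faithfully replaced by new vertices and guides with directions in $T$. If the equation has integer coefficients of total binary length $L\geq1$, then $O(L)$ vertices and guides suffice. All but one of the guides serve only to determine the velocities of the new vertices, and the last one is then equivalent to the equation.
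\end{lemma}

\begin{proof}
To \emph{copy} a signal $\xi=v^i$, add a vertex $z$ with the three equations
\[
z^i=v^i,\qquad z^1=z^2,\qquad z^2=z^3.
\]
The first is a guide with ends $z,v$, and the others are guides with ends $z,o$. They say precisely that all three signals of $z$ equal $\xi$.

To \emph{subtract} a signal $\eta$ from a signal $\xi$, copy $\xi$ to a vertex $z$ and $\eta$ to a vertex $\bar z$. Then add a vertex $w$ with the three guides
\[
w^1=z^1,\qquad w^2=\bar z^2,\qquad w^1-w^2-w^3=0.
\]
These determine $u(w)$ and give $w^3=\xi-\eta$. Both operations are faithful and use only directions in $T$.

The zero signal $o^1$ is available, so subtraction also provides negation, addition and doubling. Clear denominators in the given equation. By binary expansion, $O(L)$ subtractions produce a new vertex $w$ for which $w^3$ is its left-hand side. Replace the equation by the guide $w^3=0$, which has ends $w,o$.
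\end{proof}

So far every coefficient is rational. The indeterminates come from the next lemma. Its essential feature is that the multiplier depends on $g$ and $h$ but not on $a$ and $b$, so that one pair $g,h$ can serve many pairs $a,b$.

\begin{lemma}\label{Hinge}
Let $g,h,a,b$ be distinct vertices, with each of $a,b$ joined to each of $g,h$ by an edge of gain $\id$. Write
\[
\delta=p(h)-p(g)=\delta_1t_1+\delta_2t_2+\delta_3t_3,\qquad \xi=-\delta_1/\delta_2.
\]
Suppose that $S=0$ and $u(g)=u(h)=u(o)$. For each $\alpha\in\R$, exactly one pair $u(a),u(b)$ satisfies the equations of the four edges together with
\[
a^1-b^1=\alpha,\qquad a^3-b^3=0.
\]
This pair has $a^2-b^2=\xi\alpha$.
\end{lemma}

\begin{proof}
The two edges at $a$ say that $u(a)-u(o)$ is normal to the plane through $p(g),p(h),p(a)$, and likewise for $b$. The two planes are distinct and both contain the direction $\delta$, so their normals are distinct lines in $\delta^\perp$. Hence $(u(a),u(b))\mapsto u(a)-u(b)$ is a bijection from the solutions of the four edge equations onto $\delta^\perp$. The vector $u(a)-u(b)$ has coordinates $a^i-b^i$, and in these coordinates $\delta^\perp$ is given by $\sum_i\delta_i(a^i-b^i)=0$. Since $\delta_2\neq0$, the result follows.
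\end{proof}

The last extension will remove loops, parallel edges and long gains. It may be applied to the loops of the base, so here we do not assume that $S=0$.

\begin{lemma}\label{Replace}
Let $e=(v,w;\gamma_1\gamma_2)$ be an edge of a gain graph, possibly a loop, and let $y\notin\{v,w\}$ be a vertex. Delete $e$, and add new vertices $a_1,a_2,a_3$ with the ten edges
\[
(a_i,a_j;\id)\ \ (i<j),\qquad(v,a_i;\gamma_1),\qquad(a_i,w;\gamma_2),\qquad(a_1,y;\id).
\]
This modification is faithful, and it preserves connectedness of the derived graph.
\end{lemma}

\begin{proof}
The index changes by $9-10+1=0$. In the derived framework, the triangle $p(a_1),p(a_2),p(a_3)$ is completely joined to the points $c=\gamma_1^{-1}p(v)$ and $c'=\gamma_2p(w)$. These are the ends of a bar in the orbit of $e$, which proves the claim about connectedness. They are distinct by genericity.

The five joints span two non-degenerate tetrahedra with a common face. Their velocities therefore satisfy the nine bar equations if and only if they come from an infinitesimal isometry. Given the velocities of $c$ and $c'$, such an isometry exists if and only if the equation of $e$ holds, and it is then unique up to adding a rotation about the line $cc'$. As $c,c',p(a_1),p(y)$ are not coplanar, a non-zero rotation of this kind gives $p(a_1)$ a velocity that is not orthogonal to $p(a_1)-p(y)$. So exactly one choice satisfies the tenth edge.
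\end{proof}

\section{Crystallographic symmetry: reductions}\label{SecReductions}

\subsection{From symbolic matrices to gain graphs}

\begin{proof}[Proof of Theorem~\ref{Universal}]
For $k\geq1$, let $\rho_k=\rank A_k$ and use Gaussian elimination to write
\[
A_k=\sum_{j=1}^{\rho_k}\lambda_{kj}\,\mu_{kj}^{\mathsf T},\qquad\lambda_{kj}\in\Q^r,\quad\mu_{kj}\in\Q^s.
\]

\emph{Step 1: a system that encodes $A$.} Start from the base and add the following.
\begin{itemize}
\item Vertices $y_1,\dots,y_s$, with the equations $y_i^2=y_i^3=0$. Write $\mathbf y=(y_1^1,\dots,y_s^1)^{\mathsf T}$.
\item For each $k\geq1$, vertices $g_k,h_k$, with six equations setting their signals to zero.
\item For each pair $(k,j)$, vertices $a_{kj},b_{kj}$, each joined to $g_k$ and $h_k$ with gain $\id$, and the equations
\[
a_{kj}^1-b_{kj}^1=\mu_{kj}^{\mathsf T}\mathbf y,\qquad a_{kj}^3-b_{kj}^3=0.
\]
\item The $r$ equations
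\begin{equation}\label{EqRows}
A_0\mathbf y+\sum_{k,j}(a_{kj}^2-b_{kj}^2)\lambda_{kj}=0.
\end{equation}
\end{itemize}
The base has index $0$ and the four items contribute $s$, $0$, $0$ and $-r$. So the index is $s-r$.

Let $\xi_k$ be the multiplier that Lemma~\ref{Hinge} attaches to $g_k,h_k$. The $\xi_k$ are non-constant rational functions over $\F$ of disjoint sets of coordinates of $p$, so they are algebraically independent. If \eqref{EqRows} is left out, then by Lemma~\ref{Hinge} each choice of $u(o)\in\Fix(P)$ and $\mathbf y\in\R^s$ extends to exactly one motion, and this motion has $a_{kj}^2-b_{kj}^2=\xi_k\,\mu_{kj}^{\mathsf T}\mathbf y$. Thus \eqref{EqRows} says that
\[
(A_0+\xi_1A_1+\dots+\xi_nA_n)\,\mathbf y=0,
\]
and the space of motions has dimension $f+s-\rank A$.

All the remaining steps are faithful, and they leave no equations. The first formula in \eqref{EqUniversal} will therefore hold, and the second will follow from \eqref{EqMaxwell}.

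\emph{Step 2: guides.} Apply Lemma~\ref{Linear} to each equation of Step 1.

\emph{Step 3: separating the guides.} Suppose that a vertex $v=v_0$ is an end of $N$ guides. Add vertices $v_1,\dots,v_N$, and join $v_i$ to $v_{i-1}$ by three edges with gains $\id,t_1,t_2$. The vectors $p(v_i)-p(v_{i-1}),t_1,t_2$ are linearly independent, so by \eqref{EqTranslation} these edges say exactly that $u(v_i)=u(v_{i-1})$. Move the end of the $i$th guide from $v$ to $v_i$. Do this for every vertex present after Step 2, including $o$.

\emph{Step 4: sliders.} Apply Lemma~\ref{Slider} to every guide, and call the resulting gain graph $G'_A$. Its gains come from a finite set that does not depend on $A$. The vertices $g_k,h_k$ have degree $2\rho_k+3$, and all other degrees are bounded by a constant.

\emph{Step 5: connectedness.} The edges of gain $\id$ form a connected spanning subgraph of $G'_A$. Indeed, after Step 2 every vertex is linked to $o$ by a chain of guides, and Steps 3 and 4 join the two ends of each guide by a path of such edges. For each $\gamma\in X$, add a vertex joined to three distinct old vertices with gains $\id,\id,\gamma$. This is faithful, because the three bars have linearly independent directions. The net gains of closed walks at $o$ now generate $\Gamma$, so the derived graph is connected.

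\emph{Step 6: simple graphs and short gains.} A \emph{round} applies Lemma~\ref{Replace} once to each edge present at its start. For an edge $(v,w;\gamma)$, obtain $\gamma_1$ and $\gamma_2$ by cutting a shortest word for $\gamma$ in $X$ as evenly as possible. To choose $y$, order the vertices cyclically at the start of the round, and take the first vertex after $v$ that differs from $w$.

A round reduces the greatest word length of a gain from $L$ to at most $\lceil L/2\rceil$. It leaves no loops, and if it starts without loops then it leaves no parallel edges. If the maximum degree was $\Delta$, each old vertex is used as $y$ at most $2\Delta$ times, so the new maximum degree is at most $5\Delta$. A number of rounds that does not depend on $A$ therefore gives a gain graph $G_A$ with properties (1)--(3). Each of the six steps takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Equivalence}]
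One direction is Lemma~\ref{Upper}. For the other, let $A$ be square. By \eqref{EqUniversal}, rigidity, independence and minimal rigidity of $G_A$ are each equivalent to $\det A\neq0$. The number of edges is given by \eqref{EqMaxwell}.
\end{proof}

\begin{remark}
The graphs $G'_A$ already satisfy \eqref{EqUniversal}, and they show that the difficulty is not inherited from finite frameworks. A balanced subgraph of $G'_A$ has no loops or parallel edges. Delete its sliders, then the chains of Step 3 starting from their free ends, and then the vertices $a_{kj},b_{kj}$. Each vertex has degree at most two when it is deleted, and no edges remain. So every balanced subgraph is independent as a finite graph, even in the plane.
\end{remark}

\subsection{Minors and rank profiles}

\begin{proof}[Proof of Theorem~\ref{Minors}]
By the proof of Lemma~\ref{Upper}, a rigidity matroid is represented by a matrix of rational polynomials. Evaluating at a rational point where no non-zero minor vanishes gives a representation over $\Q$. Representability passes to minors.

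Conversely, let $M$ be the row matroid of a rational $r\times s$ matrix $A=A_0$, and consider $G'_A$. Lemma~\ref{Linear} assigns a last guide to the $i$th equation of \eqref{EqRows}. Let $e_i$ be the fourth edge of the slider that replaces this guide. By the final sentences of Lemmas~\ref{Slider} and~\ref{Linear}, deleting $e_i$ has exactly the effect of omitting the $i$th equation.

For $J\subseteq\{1,\dots,r\}$, let $A_J$ consist of the rows indexed by $J$, and delete all $e_i$ with $i\notin J$. The remaining graph has $\flex=s-\rank A_J$ and index $s-|J|$, so it has $\stress=|J|-\rank A_J$. Taking $J=\emptyset$ shows that the edges other than $e_1,\dots,e_r$ are independent. The formula for general $J$ shows that contracting them gives $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoCounts}]
Let $k$ and $N$ be positive integers. Add to the base a vertex $y$ with the equations
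\[
y^2=2^ky^1,\qquad y^3=0,\qquad Ny^1-y^2=0.
\]
This system has index $0$, and it has a non-trivial motion if and only if $N=2^k$. The third equation is the guide with ends $y,o$ and direction $Nt_1-t_2$. Apply Lemma~\ref{Linear} to the first two equations, and then Lemma~\ref{Slider} to all guides. We obtain a multigraph with $O(k)$ edges that does not depend on $N$. Two edges have gain $Nt_1-t_2$, and the other gains are independent of $N$ and come from a fixed finite set. This gain graph is flexible for $N=2^k$ and minimally rigid otherwise.

A cycle uses each edge at most once. Its net gain therefore has coordinates $(\alpha N+\beta_1,\beta_2,\beta_3)$, with integers $\alpha,\beta_i$ independent of $N$ and $\beta_i=O(k)$. Only the first coordinate involves $N$. Hence each minor of a matrix whose columns are net gains of cycles has the form $aN+b$, with $a,b\in\Z$ and $b=O(k^3)$. For large $k$ we have $|b|<2^k$ for all these minors, so each of them vanishes either for all $N\geq2^k$ or for none. The rank profile is thus the same for all $N\geq2^k$. Take $N=2^k$ and $N=2^k+q$.
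\end{proof}

\subsection{Global rigidity}

We attach a chain that costs one degree of freedom but, when the graph is rigid, excludes every other realisation. The claim in the following proof is a standard argument about vertices of degree four; compare \cite{Connelly,KST,TanGlobal}.

\begin{proof}[Proof of Theorem~\ref{Global}]
Let $G_0=(V,E)$ be the graph $G_{A\oplus A}$. Then $\flex(G_0)=0$ if $\det A\neq0$, and $\flex(G_0)\geq2$ otherwise. We identify $v$ with the vertex $(v,\id)$ of the derived graph, and joining two derived vertices means adding the corresponding edge orbit.

Put $o_0=o$ and $o_i=(o,t_i)$, and fix $\omega\in V\setminus\{o\}$. List as $(\alpha_j,\beta_j)$, $1\leq j\leq N$, all pairs with
\[
\alpha_j\in(V\times R)\setminus\{o,\omega\},\qquad\beta_j\in\{o_0,o_1,o_2,o_3\}.
\]
Choose $z_0\in V$ outside the orbits of $\alpha_1$, $o$ and $\omega$. Obtain $G_j$ from $G_{j-1}$ by joining a new vertex $z_j$ to $\alpha_j,\beta_j,z_{j-1}$. Finally, obtain $H$ from $G_N$ by joining $z_N$ to $\omega$.

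The joints $\alpha_j,\beta_j,\omega$ are distinct and do not all lie in one orbit, and $z_{j-1}$ lies in none of their orbits. By genericity these four joints are affinely independent. In particular each step from $G_{j-1}$ to $G_j$ is faithful, and $\flex(H)\geq\flex(G_0)-1$.

If $\det A=0$, then $H$ has a non-trivial motion. The map giving the squared bar lengths has constant rank near $p$, so this motion is tangent to a curve of configurations with the same bar lengths. They are not all congruent, since the motion is non-trivial. So $(H,p)$ is not globally rigid.

Now let $\det A\neq0$, so that every $G_j$ is rigid, and let $q$ be a configuration of $H$ with the same bar lengths as $p$. Call a pair of derived vertices \emph{preserved} if its distance is the same for $p$ and $q$.

\emph{Claim: if $z_j\omega$ is preserved, then so are all pairs among $\alpha_j,\beta_j,z_{j-1},\omega$.}

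Let $p_1,\dots,p_4$ and $q_1,\dots,q_4$ be the positions of these four joints. Let $K$ be the field of real numbers algebraic over the field generated by $\F$ and the coordinates of $p$ on $G_{j-1}$. Consider the squared distance $D$ between two of the four joints, as a polynomial in the configuration. Since $G_{j-1}$ is rigid, the differential of $D$ at $p$ is in the span of the differentials of the squared bar lengths $\ell=(\ell_e)$ of $G_{j-1}$. By the Jacobian criterion there is a polynomial identity $\sum_ic_i(\ell)D^i=0$ over $\F$ whose leading coefficient is a non-zero function of the configuration. This coefficient does not vanish at $p$, and $\ell(q)=\ell(p)$, so $D(q)\in K$. As $K$ is real closed, we may apply an isometry to $q_1,\dots,q_4,q(z_j)$ and assume that $q_i\in K^3$.

The coordinates of $x=p(z_j)$ are algebraically independent over $K$, and $y=q(z_j)$ satisfies $|y-q_i|^2=|x-p_i|^2$. Subtracting the first of these equations from the others gives
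\[
\ip{q_i-q_1}{y}=\ip{p_i-p_1}{x}+\kappa_i,\qquad\kappa_i\in K,\quad i=2,3,4.
\]
The right-hand sides are algebraically independent over $K$, so the vectors $q_i-q_1$ are linearly independent. Hence $y=\psi(x)$ for an affine map $\psi$ defined over $K$, and $|\psi(\xi)-q_i|^2=|\xi-p_i|^2$ holds identically in $\xi\in\R^3$. Putting $\xi=p_i$ gives $\psi(p_i)=q_i$. Putting $\xi=p_k$ then gives $|q_k-q_i|=|p_k-p_i|$, which proves the claim.

The pair $z_N\omega$ is a bar, so the claim applies successively for $j=N,\dots,1$. Thus the distances from every vertex of $V\times R$ to $o_0,\dots,o_3$ are preserved. Since $o_i$ is displaced from $o_0$ by $t_i$ in both frameworks, these distances determine a position relative to $o_0$. By periodicity, the two derived frameworks of $G_0$ differ by a translation $c$, and $c\in\Fix(P)$ because both are $\Gamma$-symmetric. Each of $z_1,\dots,z_N$ in turn has preserved distances to four affinely independent joints that are translated by $c$, so $q(z_j)=p(z_j)+c$. The two derived frameworks of $H$ are therefore congruent.
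\end{proof}

\subsection{Other groups}

Periodicity in three directions is not essential, because a point inversion can stand in for the third translation. A \emph{layer group} is a discrete group of isometries of $\R^3$ whose translations form a lattice of rank two, and it is \emph{centrosymmetric} if it contains a point inversion. Equation \eqref{EqEdge} also defines motions for these groups, and for crystallographic groups in higher dimensions.

\begin{theorem}\label{OtherGroups}
A gain graph satisfying \eqref{EqUniversal} can be constructed in polynomial time, and hence SDIT reduces to rigidity, in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is a centrosymmetric layer group and $\cS=0$;
\item $\Gamma$ is a crystallographic group in $\R^d$ with $d\geq4$, and $\cS$ is any lattice model.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put the origin at a centre of inversion, and let $t_1,t_2$ be a basis of $\Lambda$. Then $\Gamma$ contains $\iota_t:x\mapsto t-x$ for each $t\in\Lambda$, and the only trivial motion is zero. As the base, take three loops with gains $\iota_0,\iota_{t_1},\iota_{t_2}$. They force $u(o)=0$. Define the signals by
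\[
v^1=\ip{t_1}{u(v)},\qquad v^2=\ip{t_2}{u(v)},\qquad v^3=\ip{2p(v)}{u(v)}.
\]
These are again coordinates for $u(v)$. A guide now means an equation $\sum_ic_i(a^i-b^i)=0$. Lemma~\ref{Linear} holds with the same proof, and it uses only integer vectors $c$ with $c_3\in\{0,\pm1\}$.

Guides with $c_3=0$ are covered by Lemma~\ref{Slider}. Otherwise we may take $c_3=1$. Put $t=-c_1t_1-c_2t_2$, and join a new vertex $z$ to each of $a,b$ with gains $\id$ and $\iota_t$. The equations of the two edges to $a$ are
\[
\ip{p(z)-p(a)}{u(z)-u(a)}=0,\qquad\ip{p(z)+p(a)-t}{u(z)+u(a)}=0,
\]
and their sum is $\ip{2p(z)-t}{u(z)}+\sum_ic_ia^i=0$. The same holds for $b$. Since $p(z)-p(a)$, $p(z)-p(b)$ and $2p(z)-t$ are linearly independent, the four edges determine $u(z)$ and impose exactly the guide.

In the situation of Lemma~\ref{Hinge}, the vector $u(a)-u(b)$ still ranges bijectively over $\delta^\perp$. As $\delta,t_1,t_2$ are linearly independent, $a^1-b^1$ and $a^2-b^2$ are coordinates on this plane. The line through $p(g)$ and $p(h)$ meets the span of $\Lambda$ in a point $m=(\kappa_1t_1+\kappa_2t_2)/2$. The two edges at $a$ give $\ip{p(a)-m}{u(a)}=0$, that is, $a^3=\kappa_1a^1+\kappa_2a^2$, and likewise for $b$. So Lemma~\ref{Hinge} holds with the multiplier $-\kappa_1/\kappa_2$, which is a non-constant rational function of $p(g)$ and $p(h)$. Steps 1, 2 and 4 of the proof of Theorem~\ref{Universal} now give the result.

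(2) Let $t_1,\dots,t_d$ be a basis of $\Lambda$, and define $d$ signals at each vertex as in Section~\ref{SecExtensions}. The proof of Lemma~\ref{Base} applies in $\R^d$. Take the graph $G'_A$ for the group $\Z^3$ with fixed lattice, read its gains in $\Z t_1+\Z t_2+\Z t_3$, and attach the $d$-dimensional base at $o$. Add the guides $v^i=0$ for all $v\neq o$ and $i\geq4$. In terms of signals and lattice coordinates, the equations \eqref{EqTranslation} then become those of $G'_A$ at a generic configuration in $\R^3$. So the space of motions has dimension $f+s-\rank A$, and the index, with $d|V|$ in place of $3|V|$, is $s-r$.

It remains to remove the added guides. For a guide with direction $t$, use the slider of Lemma~\ref{Slider} with $d-3$ further edges $(z,b;\tau_i)$, where $t,\tau_1,\dots,\tau_{d-3}\in\Lambda$ are linearly independent. These vectors, together with $p(z)-p(a)$ and $p(z)-p(b)$, form a basis of $\R^d$, so the proof of that lemma applies.
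\end{proof}

\section{Further work}\label{SecFurther}

\subsection{Bounded degree.}
By Theorem~\ref{Universal}(3) and Lemma~\ref{Upper}, rigidity is decidable in deterministic polynomial time for every fixed bound on the degree if and only if SDIT is so decidable for every fixed bound on the coefficient rank. Skew-symmetric coefficients of rank two already express linear matroid parity \cite{Lovasz}. A characterisation for crystals of a certain constant degree would thus have to include one for matroid parity, and so for matchings in general graphs. We do not claim that bounded degree is as hard as the general case.

\subsection{Subperiodic groups.}
Theorem~\ref{OtherGroups} leaves open the layer groups without an inversion, the rod groups and the finite point groups. The basic case is $\Z^2$ acting on $\R^3$ by translations. Sliders then control only two of the three components of a velocity, whereas Lemma~\ref{Hinge} uses all three. It would be interesting to know exactly which discrete groups of isometries of $\R^3$ are universal.

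\subsection{Special classes of crystals.}
Periodic body-bar frameworks do have good characterisations \cite{RossBB,TanGain}. Our construction differs from them in using joints and hinges that are shared by many rigid pieces. A natural intermediate class is that of periodic frameworks of corner-sharing tetrahedra, which model zeolites and in which every joint lies in exactly two tetrahedra. We do not know whether this class is universal.

\begin{thebibliography}{99}

\bibitem{AR} L.~Asimow and B.~Roth. The rigidity of graphs. \emph{Trans. Amer. Math. Soc.}, 245:279--289, 1978.

\bibitem{Bernstein} D.~I. Bernstein. Generic symmetry-forced infinitesimal rigidity: translations and rotations. \emph{SIAM J. Appl. Algebra Geom.}, 6:190--215, 2022.

\bibitem{BS11} C.~S. Borcea and I.~Streinu. Minimally rigid periodic graphs. \emph{Bull. Lond. Math. Soc.}, 43:1093--1103, 2011.

\bibitem{BS14} C.~S. Borcea and I.~Streinu. Frameworks with crystallographic symmetry. \emph{Phil. Trans. R. Soc. A}, 372, 2014. arXiv:1110.4662.

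\bibitem{CJT} K.~Clinch, B.~Jackson and S.~Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines II: combinatorial characterization. \emph{Discrete Analysis}, 2022.

\bibitem{Connelly} R.~Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.}, 33:549--563, 2005.

\bibitem{Edmonds} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem{EKS} J.~Esson, E.~Kastis and B.~Schulze. Orientation-reversing crystallographic rigidity. arXiv:2502.14392, 2025.

\bibitem{KI} V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity}, 13:1--46, 2004.

\bibitem{KM} M.~Kapovich and J.~J. Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology}, 41:1051--1107, 2002.

\bibitem{KST} V.~E. Kaszanitzky, B.~Schulze and S.~Tanigawa. Global rigidity of periodic graphs under fixed-lattice representations. \emph{J. Combin. Theory Ser. B}, 146:176--218, 2021.

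\bibitem{Kempe} A.~B. Kempe. On a general method of describing plane curves of the $n$th degree by linkwork. \emph{Proc. London Math. Soc.}, 7:213--216, 1876.

\bibitem{Laman} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{Lovasz} L.~Lov\'asz. Singular spaces of matrices and their application in combinatorics. \emph{Bol. Soc. Brasil. Mat.}, 20:87--99, 1989.

\bibitem{MT1} J.~Malestein and L.~Theran. Generic combinatorial rigidity of periodic frameworks. \emph{Adv. Math.}, 233:291--331, 2013.

\bibitem{MT2} J.~Malestein and L.~Theran. Frameworks with forced symmetry II: orientation-preserving crystallographic groups. \emph{Geom. Dedicata}, 170:219--262, 2014.

\bibitem{PG} H.~Pollaczek-Geiringer. \"Uber die Gliederung ebener Fachwerke. \emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{Power} S.~C. Power. Crystal frameworks, symmetry and affinely periodic flexes. \emph{New York J. Math.}, 20:665--693, 2014.

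\bibitem{RW} O.~E. Raz and A.~Wigderson. Subspace arrangements, graph rigidity and derandomization through submodular optimization. arXiv:1901.09423, 2019.

\bibitem{RossTorus} E.~Ross. The rigidity of periodic frameworks as graphs on a fixed torus. arXiv:1202.6652, 2012.

\bibitem{RossBB} E.~Ross. The rigidity of periodic body-bar frameworks on the three-dimensional fixed torus. \emph{Phil. Trans. R. Soc. A}, 372, 2014. arXiv:1203.6611.

\bibitem{RossInd} E.~Ross. Inductive constructions for frameworks on a two-dimensional fixed torus. \emph{Discrete Comput. Geom.}, 54:78--109, 2015.

\bibitem{RSW} E.~Ross, B.~Schulze and W.~Whiteley. Finite motions from periodic frameworks with added symmetry. \emph{Int. J. Solids Struct.}, 48:1711--1729, 2011.

\bibitem{Sarrus} P.~F. Sarrus. Note sur la transformation des mouvements rectilignes alternatifs en mouvements circulaires, et r\'eciproquement. \emph{C. R. Acad. Sci. Paris}, 36:1036--1038, 1853.

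\bibitem{SW} B.~Schulze and W.~Whiteley. The orbit rigidity matrix of a symmetric framework. \emph{Discrete Comput. Geom.}, 46:561--598, 2011.

\bibitem{TanGain} S.~Tanigawa. Matroids of gain graphs in applied discrete geometry. \emph{Trans. Amer. Math. Soc.}, 367:8597--8641, 2015.

\bibitem{TanGlobal} S.~Tanigawa. Sufficient conditions for the global rigidity of graphs. \emph{J. Combin. Theory Ser. B}, 113:123--140, 2015.

\bibitem{Valiant} L.~G. Valiant. Completeness classes in algebra. In \emph{Proc. 11th ACM Symposium on Theory of Computing}, pages 249--261, 1979.

\end{thebibliography}

\end{document}
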